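# Parameter estimation for pair-copula constructions is computationally hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pair-copula constructions are fitted level by level because the joint likelihood is expensive to maximise, and errors then propagate through the levels. We ask whether some other fast estimator could avoid this. For $d$-dimensional D-vines with Gaussian and Frank pair-copulae the answer is no. This is so even when the margins, the ordering and the families are known, and every pair-copula is arbitrarily close to independence. Maximum likelihood estimates all parameters consistently from $n$ observations once $n/d^3\to\infty$. Yet under a standard assumption on local pseudorandom generators, no polynomial-time estimator of the top parameter is uniformly consistent at any polynomial sample size. For statistical query estimators we prove the lower bound unconditionally.

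## 1. Introduction

A pair-copula construction (PCC), or vine, builds a $d$-dimensional distribution from $d(d-1)/2$ bivariate copulae (Joe [16], Bedford and Cooke [3], Aas *et al.* [1]). Its density is easy to evaluate, but difficult to maximise over the parameters. Hobæk Haff [14] compared three estimators that optimise over all copula parameters at once with the stepwise semiparametric (SSP) estimator, which treats one level at a time. She derived the limit law of SSP and found a small loss of efficiency in examples with $d\le5$. She recommended it for high dimensions on computational grounds, and stepwise fitting is now standard.

What is known for growing $d$ is less reassuring. Gauss and Nagler [11] prove consistency and asymptotic normality of stepwise estimators under conditions that limit the propagation of errors. They verify these for certain truncated vines and for vines whose parameters decay with the level, and their simulations single out D-vines as difficult. Holmsen *et al.* [15] observe a similar accumulation of errors in nonparametric D-vines. This leaves a basic question open. Is the deterioration a defect of the stepwise method, or would it affect every tractable estimator?

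We show that it affects every tractable estimator. Polynomially many observations contain enough information to estimate all parameters (Theorem 1), but fast procedures cannot extract it (Theorems 2 and 3). To our knowledge, these are the first computational lower bounds for estimating the parameters of a PCC with standard families.

Cryptographic lower bounds for learning distributions go back to Kearns *et al.* [18]. Chen *et al.* [4] give statistical query bounds for generative neural networks. Our closest model is Daniely and Vardi [7], from whom we take the hardness assumption and the idea of encoding the indices of a generator in Gaussian inputs. A D-vine, however, offers no thresholds and no hidden units. Every variable is observed, and every argument of every pair-copula must be exactly uniform. Most of our work goes into computing under these constraints.

Section 2 treats maximum likelihood and Section 3 the lower bounds. Examples and concluding remarks follow in Sections 4 and 5. The main construction is in the Appendix.

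We observe $n$ independent copies of $X=(X_1,\ldots,X_d)$. The margins are known, so we take them to be standard normal, with c.d.f. $\Phi$. The law of $X$ is a *simplified D-vine* if, for all $i<j$, the copula of $(X_i,X_j)$ given $X_{i+1},\ldots,X_{j-1}$ does not depend on the conditioning values. Writing $\theta_{ij}$ for the parameter of this *edge*, the p.d.f. is

$$
f_\theta(x)=\prod_{l}\Phi'(x_l)\prod_{i<j}c_{ij}\bigl(F(x_i\mid x_{i+1},\ldots,x_{j-1}),\,F(x_j\mid x_{i+1},\ldots,x_{j-1});\theta_{ij}\bigr).
$$

The edges in a known set $\mathcal E$ carry copulae from a family $\{C_\beta\}$, with parameters in $[0,\beta_0]$. The other edges, including $(1,d)$, are Gaussian with correlations in $[-\rho_0,\rho_0]$. The numbers $\beta_0>0$ and $\rho_0\in(0,1)\cap\mathbb Q$ are fixed and may be arbitrarily small. We write $\Theta$ for the parameter space and call $\rho=\theta_{1d}$ the *top parameter*. Positive constants $c,C$ may change from line to line.

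## 2. Maximum likelihood (ML) estimator

The following condition holds for the Frank family, among others (Example 4.2).

**Condition 1.** The copula $C_\beta(u,v)$ is symmetric, infinitely differentiable on $[0,\beta_0]\times[0,1]^2$, and has a positive density there. Moreover, $\partial_\beta C_\beta(\frac12,\frac12)>0$ and

$$
C_\beta(u,v)=uv+\beta H(u,v)+O(\beta^2),\qquad H(u,v)=u(1-u)v(1-v).
$$

The $h$-function $\partial_vC_\beta$ can be evaluated in time polynomial in the number of digits required.

On the normal scale, the $h$-function is $G_\beta(x,y)=\Phi^{-1}\{\partial_vC_\beta(\Phi(x),\Phi(y))\}$. Put $\lambda=\Phi(1-\Phi)/\Phi'$ and $g=1-2\Phi$.

**Lemma 1.** *The first derivatives of $G_\beta(x,y)$ in $(\beta,x,y)$ are bounded, $\partial_xG_\beta\ge c$, and uniformly in $(x,y)$,*

$$
G_\beta(x,y)=x+\beta\lambda(x)g(y)+O(\beta^2).\tag{1}
$$

**Proof.** The function $\lambda$ is even and equals $\Phi(x)\int_0^\infty e^{-xt-t^2/2}dt$. Hence it has bounded derivatives of all orders, and $\lambda(x)\asymp1/(1+|x|)$. Let $\chi$ be the map from $\operatorname{logit}u$ to $\Phi^{-1}(u)$. Since $\chi'=\lambda\circ\chi$, all derivatives of $\chi$ are bounded.

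Let $h=\partial_vC_\beta$. The ratios $h/u$ and $(1-h)/(1-u)$ are smooth and positive on a compact set. Thus $\operatorname{logit}h-\operatorname{logit}u$ is smooth there, and it equals $\beta(1-2v)+O(\beta^2)$. Applying $\chi$ gives (1) and the bounds on $\partial_\beta G_\beta$ and $\partial_yG_\beta$. Finally, $\partial_xG_\beta\asymp\lambda(G_\beta)/\lambda(x)\asymp1$. ∎

Let $l(\theta)$ be the log-likelihood. The next result needs neither sparsity nor decay of the parameters. Its proof combines the classical covering argument (see Wong and Shen [19]) with the simplifying assumption.

**Theorem 1.** *Assume Condition 1, and let $\theta\in\Theta$ and $\gamma\ge0$. With probability at least $1-2e^{-d}$, every $\hat\theta\in\Theta$ with $l(\hat\theta)\ge l(\theta)-\gamma$ satisfies*

$$
\max_{i<j}|\hat\theta_{ij}-\theta_{ij}|^2\le C\,\frac{d^2(d+\log n)+\gamma}{n}.
$$

*The constant depends only on $\rho_0$ and the family. In particular, ML is uniformly consistent if $n/d^3\to\infty$.*

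**Proof.** By Lemma 1 and induction over the levels, the normal scores of all pair-copula arguments are bounded by $C^d(1+|x|)$. They are Lipschitz in $\theta$ with a constant of the same form. Therefore

$$
|\log f_\theta(x)-\log f_{\theta'}(x)|\le C^d(1+|x|^2)\|\theta-\theta'\|_\infty .
$$

Take a grid in $\Theta$ of mesh $C^{-d}/n$, with $C$ large. It has at most $\exp\{Cd^2(d+\log n)\}$ points. By Markov's inequality, with probability $1-e^{-d}$ rounding to the grid changes $l$ by at most one.

For a grid point $\theta'$, put $D^2=1-\int\sqrt{f_\theta f_{\theta'}}$. Then

$$
\Pr\{l(\theta')\ge l(\theta)-\gamma-1\}\le\exp\{(\gamma+1)/2-nD^2\}.
$$

By a union bound, with probability $1-e^{-d}$ every grid point with $l(\theta')\ge l(\theta)-\gamma-1$ has $nD^2\le C\{d^2(d+\log n)+\gamma\}$.

The total variation distance $\delta$ between $f_\theta$ and $f_{\theta'}$ is at most $\sqrt2D$. For each edge, there is a conditioning value at which the two conditional laws of the pair are within $2\delta$. Their copulae then differ by at most $6\delta$ at $(\frac12,\frac12)$. For both families, this value has a derivative in the parameter that is bounded below. Hence $|\theta'_{ij}-\theta_{ij}|\le C\delta$. ∎

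## 3. Tractable estimators

### 3.1. Polynomial-time estimators

A *polynomial-time estimator* is a randomised algorithm that is given $\mathcal E$, has access to the binary digits of the observations, and stops within $d^{O(1)}$ steps. We use the following assumption on the generator of Goldreich [12], in the form adopted by Daniely and Vardi [7, Section 2.2].

**Condition 2.** For every $D>1$ there are an integer $k$ and a predicate $P:\{-1,1\}^k\to\{-1,1\}$ with the following property. Draw a seed $s$ uniformly from $\{-1,1\}^{N_0}$, and draw $N_0^D$ independent uniform $k$-tuples of distinct indices. Given the tuples, no polynomial-time algorithm distinguishes the labels $P(s_{i_1},\ldots,s_{i_k})$ from independent fair signs with advantage above $1/3$, for large $N_0$.

Applebaum and Lovett [2] give explicit candidate predicates. The recent counterexamples of Hair and Sahai [13] use specially designed tuples, whereas Condition 2 concerns random ones.

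**Theorem 2.** *Assume Conditions 1 and 2, and let $K$ be a positive integer. Every polynomial-time estimator $\hat\rho$ based on $n=d^K$ observations satisfies*

$$
\limsup_{d\to\infty}\ \sup_{\mathcal E,\ \theta\in\Theta}\ \Pr_\theta\bigl(|\hat\rho-\rho|\ge\rho_0/2\bigr)\ge\frac16 .
$$

*This remains true if $\rho$ is known to be either $0$ or $\rho_0$.*

Theorems 1 and 2 together show that the difficulty of ML is intrinsic. With $n=d^4$ observations from the model itself, no polynomial-time algorithm finds a parameter with $l(\hat\theta)\ge l(\theta)-o(n)$ with probability tending uniformly to one.

### 3.2. Statistical query estimators

A *statistical query estimator* (Kearns [17]) successively chooses functions $\varphi:\mathbb R^d\to[-1,1]$. For each, it is told $\mathrm E\varphi(X)$ up to an error called the tolerance. This models methods that use the data only through averages, such as moments or truncated scores. Its computations are otherwise unrestricted.

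**Theorem 3.** *Assume Condition 1, and let $K$ be a positive integer. For any estimator that makes at most $d^K$ queries of tolerance $d^{-K}$, admissible answers can be chosen so that*

$$
\limsup_{d\to\infty}\ \sup_{\mathcal E,\ \theta\in\Theta}\ \Pr_\theta\bigl(|\hat\rho-\rho|\ge\rho_0/2\bigr)\ge\frac12 .
$$

### 3.3. The reduction

Both theorems follow from one construction. It gives vines that can be simulated from outputs of the generator without knowing the seed. From here on, constants may depend on $k$ and $A$, but not on $N$ or $s$.

**Proposition 1.** *Assume Condition 1. Fix a predicate $P$ of $k$ signs and an integer $A\ge3$. For all large $N$ there are:*

- *a dimension $d\in[N,N^9]$, an edge set $\mathcal E$ and an integer $R\le(\log N)^C$;*
- *parameters $\theta(s,\rho)\in\Theta$ with top parameter $\rho$, for $s\in\{-1,1\}^{k\times N}$ and $\rho\in\{0,\rho_0\}$;*
- *a random vector $\xi$ and maps $\mathcal S_\rho$, none of which depends on $s$.*

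*The vector $\xi$ consists of i.i.d. pairs $(z_{rb},I_{rb})$, $r\le R$, $b\le k$, and independent standard normal variables. The indices $I_{rb}\in\{1,\ldots,N\}$ satisfy $\Pr(I_{rb}=j)\le C\log N/N$. For $B\in\{-1,1\}^R$, the following hold.*

*(a) If $B_r=P(s_{1,I_{r1}},\ldots,s_{k,I_{rk}})$ for all $r$, the law of $\mathcal S_\rho(\xi,B)$ is within $CN^{2-A}$ of $f_{\theta(s,\rho)}$ in total variation.*

*(b) If $B$ is uniform and independent of $\xi$, the laws of $\mathcal S_0(\xi,B)$ and $\mathcal S_{\rho_0}(\xi,B)$ are within $CN^{2-A}$ of each other.*

*(c) One can compute $\mathcal E$, generate $\xi$ and evaluate $\mathcal S_\rho$ in time polynomial in $N$ and the number of digits. In both (a) and (b), each coordinate of $\mathcal S_\rho(\xi,B)$ has a density bounded by $C$.*

The proof is in the Appendix. In outline, the non-Gaussian edges simulate a planar flow whose frequency selects an index, and exponentially small correlations store the seed. A $k$-fold difference of $h$-functions isolates the sign $B_r$ at an exponentially small scale. A long sequence of weak Gaussian edges then magnifies these signs until they hide an argument of the top copula.

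**Proof of Theorem 2.** Take $A=9K+3$, and take $k$ and $P$ from Condition 2 with $D=9K+1$. Let $N_0=kN$ and split the seed into $k$ parts of length $N$. Keep only the tuples whose $b$th entry lies in the $b$th part for every $b$. They form a constant fraction of the tuples and are uniform on $\{1,\ldots,N\}^k$.

We convert a uniform index $i$ into a pair $(z,I)$ with $I=i$. Generate $N$ independent copies of $(z,I)$, and put $n_0=\lceil\log^3N\rceil$. Except with probability $N^{-\omega(1)}$, no index occurs more than $n_0$ times. Return each copy having index $i$ with probability $1/n_0$, and otherwise reject. Averaged over $i$, each of the $N$ copies is returned with probability $1/(Nn_0)$. So we accept with probability $1/n_0$, and the returned pair has the law of $(z,I)$, up to an error $N^{-\omega(1)}$.

Do this for each entry of a tuple, and keep the tuple if all entries are accepted. With probability tending to one we obtain $nR$ tuples. They give $n$ independent copies of $(\xi,B)$, where $B$ consists of the supplied labels.

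Now draw $\rho$ uniformly from $\{0,\rho_0\}$, apply $\mathcal S_\rho$, and run the estimator. Output one if $|\hat\rho-\rho|<\rho_0/2$. The estimator reads polynomially many digits. By (c), polynomial working precision reproduces these digits with probability $1-o(1)$.

Note that $nN^{2-A}\to0$. If the labels come from the generator, (a) shows that we output one with probability at least $1-p_d-o(1)$, where $p_d$ is the supremum in the theorem. If the labels are fair signs, (b) shows that this probability is at most $1/2+o(1)$. Condition 2 therefore gives $p_d\ge1/6-o(1)$. ∎

**Proof of Theorem 3.** We use a second moment argument of the kind familiar for planted parities (compare Feldman *et al.* [9]). Take $A=9K+3$ and $k>81K$, and let $P$ be the product of its arguments.

For a query $\varphi$, expand

$$
\varphi(\mathcal S_\rho(\xi,B))=\sum_{T\subset\{1,\ldots,R\}}\varphi_T(\xi)\prod_{r\in T}B_r,\qquad \sum_T\varphi_T^2\le1 .
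$$

Let $\mathcal V_T$ be the set of pairs $(b,j)$ for which $I_{rb}=j$ holds for an odd number of $r\in T$. The expectations in cases (a) and (b) differ by

$$
\Delta(s)=\sum_{\mathcal V}\ \prod_{(b,j)\in\mathcal V}s_{bj}\ \sum_{T\ne\varnothing}\mathrm E\bigl[\varphi_T1\{\mathcal V_T=\mathcal V\}\bigr].
$$

For uniform $s$, orthogonality and the Cauchy–Schwarz inequality give

$$
\mathrm E\Delta(s)^2\le\max_{\mathcal V}\sum_{T\ne\varnothing}\Pr(\mathcal V_T=\mathcal V).
$$

Suppose $|T|=t$ and $\mathcal V_T=\mathcal V$. For each $b$, the set $\mathcal V$ contains at most $t$ indices, and at least $t/2$ of the $t$ draws lie in $\mathcal V$ or repeat an earlier draw. With $\pi_N=C\log N/N$, this has probability at most $2^t(2t\pi_N)^{t/2}$. Hence

$$
\mathrm E\Delta(s)^2\le\sum_{t=1}^RR^t(8t\pi_N)^{tk/2}\le N^{-k/3}.
$$

Answer each query, whenever admissible, by the expectation of $\varphi(\mathcal S_0(\xi,B))$ with uniform $B$. By (a), (b) and Chebyshev's inequality, all these answers are admissible for both values of $\rho$, except with probability $O(N^{27K-k/3})=o(1)$. The estimator then returns the same value for both. ∎

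## 4. Examples

**Example 4.1.** If $\mathcal E$ is empty, the parameters are partial correlations. A sample partial correlation given $q$ variables is distributed as a sample correlation from $q$ fewer observations (Fisher [10]). So the maximal error is $O_P(\sqrt{\log d/(n-d)})$, and the estimator runs in polynomial time. Gaussian vines, for which SSP is efficient in fixed dimension [14, Theorem 2], are thus also tractable in high dimension. Admitting arbitrarily weak Frank edges destroys this.

**Example 4.2.** Condition 1 holds for the Frank copula with parameter $2\beta$ and for the Plackett copula with odds ratio $1+\beta$. With $\beta_0<1$, it also holds for the Farlie–Gumbel–Morgenstern and Ali–Mikhail–Haq copulae. The lower bounds apply to every collection of candidate families that contains the Gaussian family and one of these.

**Example 4.3.** Estimators that use only ranks, or that also select the families, are special cases of the estimators in Theorem 2. The theorem thus covers every polynomial-time implementation of SSP, with any polynomial number of further optimisation steps. Since $\rho=0$ gives the independence copula, it also covers tests of whether the top level can be dropped.

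## 5. Concluding remarks

For D-vines with standard pair-copulae, polynomially many observations suffice for consistency, but not for consistency in polynomial time. A uniform guarantee for any fast estimator must therefore restrict the model further, for instance through truncation or decay as in [11]. Knowing the margins and bounding each pair's dependence is not enough.

Theorem 2 is conditional on Condition 2, while Theorems 1 and 3 are unconditional. The lower bounds concern the worst case, and our hard vines are artificial: some of their parameters are exponentially small. We make no claim about typical data, nor that the exponent three in Theorem 1 is optimal. We have not settled C-vines, vines without Gaussian edges, or vines whose only non-Gaussian edges are Clayton, Gumbel or Student's $t$.

## Appendix

### A.1. Joining D-vines

The *forward residuals* of a vector $Y$ are $V_j=\Phi^{-1}F(Y_j\mid Y_1,\ldots,Y_{j-1})$. Its *backward residuals* are $\tilde V_j=\Phi^{-1}F(Y_j\mid Y_{j+1},Y_{j+2},\ldots)$. Each of these vectors is standard normal and determines $Y$. The next lemma is a Gaussian case of the merging of vines (Cooke *et al.* [6]).

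**Lemma 2.** *Let $X$ and $Y$ be simplified D-vines. Suppose that the backward residuals $\tilde V$ of $X$ and the forward residuals $V$ of $Y$ are jointly Gaussian and nonsingular. Then $(X,Y)$ is a simplified D-vine. The edge between $X_i$ and $Y_j$ is Gaussian, and its parameter is the partial correlation of $\tilde V_i$ and $V_j$ given $(\tilde V_{>i},V_{<j})$. The new backward residual of $X_i$ is the standardised regression residual of $\tilde V_i$ on $(\tilde V_{>i},V)$.*

**Proof.** Conditioning on $(X_{>i},Y_{<j})$ is the same as conditioning on $(\tilde V_{>i},V_{<j})$. Given these, $X_i$ and $Y_j$ are increasing functions of $\tilde V_i$ and $V_j$, respectively. All claims follow. ∎

In particular, a linear function of $\tilde V$ that is independent of $Y$ remains a linear function of the backward residuals.

We next copy a Gaussian vector almost exactly, using only weak edges. The symmetric profile below was suggested by the transfer scheme of Cirac *et al.* [5]. For small $\mu>0$, choose $\kappa=O(\log(1/\mu))$ with $(1-\rho_0^2)^\kappa\le\rho_0^2\mu^2$. For $|j|\le\kappa$, let $a_j^2$ be proportional to $(1-\rho_0^2)^{|j|}$, with $\sum a_j^2=1-\mu^2$. Summing a geometric series gives

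$$
a_j^2\le\rho_0^2\Bigl(\mu^2+\sum_{l\ge j}a_l^2\Bigr),\tag{2}
$$

and by symmetry the same holds with the sum over $l\le j$.

Let $\Sigma$ be a correlation matrix with all partial correlations in $[-\rho_0,\rho_0]$. Let $\omega\sim\mathcal N(0,\Sigma)$ be a linear function of the current backward residuals. A *link of precision $\mu$ attached to $\omega$* appends the vectors $L_{-\kappa},\ldots,L_\kappa$, given by

$$
L=a\otimes\omega+\{(I-aa^T)^{1/2}\otimes I\}\,\Xi,\tag{3}
$$

where $\Xi$ consists of fresh independent $\mathcal N(0,\Sigma)$ vectors. The $L_j$ are i.i.d. $\mathcal N(0,\Sigma)$. With $M=\sum a_jL_j$, we have $\omega=M+\mu W^-$, where $W^-\sim\mathcal N(0,\Sigma)$ is independent of the link.

**Lemma 3.** *Appending a link gives a simplified D-vine whose new edges are Gaussian with parameters in $[-\rho_0,\rho_0]$. Suppose we next append a D-vine whose forward residuals are an invertible linear function of $M+\mu W^+$, with $W^+\sim\mathcal N(0,\Sigma)$ fresh. Then the edges joining it to the earlier variables have the same property.*

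**Proof.** Apply Lemma 2. Given the earlier variables of the vine and $L_{<j}$, the covariance of $L_j$ is a scalar multiple of $\Sigma$. By (2), the scalar is at least $1-\rho_0^2$. So conditioning on all earlier backward residuals retains at least this fraction of the variance of each forward residual of the link. Conditioning on one more of them, given some others, retains at least as much. This bounds the partial correlations by $\rho_0$.

For edges between the link and the next vine, repeat the argument from the right, using the mirrored form of (2). Variables before the link are independent of the next vine given the link. ∎

### A.2. Selecting an index

Let $\Gamma_\beta:\mathbb R^2\to\mathbb R^2$ be the map

$$
\Gamma_\beta:\ (x,G_\beta(y,x))\longmapsto(G_\beta(x,y),y).
$$

It takes the forward residuals of a pair with copula $C_\beta$ to its backward residuals. By Lemma 1, $\Gamma_\beta$ and its inverse are uniformly Lipschitz and move points by $O(\beta)$.

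**Lemma 4.** *For large $N$, there are a composition $\Psi$ of a bounded number of maps $\Gamma_\beta^{\pm1}$ with $\beta=O(1/N)$, and vectors $\alpha_0,\ldots,\alpha_{i_0}\in\mathbb R^N$ of norm at most one, with $i_0\le N^3$, such that*

$$
\psi(z)=\sum_{i=0}^{i_0}\alpha_i\,(\Psi^iz)_1
$$

*has the following properties. For standard normal $z\in\mathbb R^2$, there is an index $I$, computed from $z$ and independent randomness, with $\Pr(I=j)\le C\log N/N$ and such that:*

*(i) with probability $1-O(N^{-2A}\log N)$, we have $|\psi_I(z)|\le C\log^2N$ and $\sum_{j\ne I}|\psi_j(z)|\le N^{-3A}$;*

*(ii) $\Pr(c\le|\psi_I(z)|\le C)\ge c/\log^3N$.*

**Proof.** *The flow.* Use the coordinates $(u,v)=(\Phi(z_1),\Phi(z_2))$. In these, $\Gamma_\beta$ is a diffeomorphism of the closed square that depends smoothly on $\beta$. It equals $\Upsilon_\beta+O(\beta^2)$, where $\Upsilon_t$ is the flow

$$
\dot u=\partial_vH=u(1-u)(1-2v),\qquad\dot v=-\partial_uH=-v(1-v)(1-2u).
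$$

The flow conserves $H$. With $m=1-16H$ and $p=2u-1$, we have $\dot p^2=(1-p^2)(m-p^2)/4$. Thus $p(t)=\sqrt m\operatorname{sn}(t/2+\text{const}\mid m)$, and the period is

$$
\Pi=8\int_0^{\pi/2}(1-m\sin^2t)^{-1/2}\,dt .
$$

This formula gives $4\pi\le\Pi\le C\log(1/H)$ and $c\le|d\Pi/dH|\le C/H$.

The area element is $dH\,dt$. Hence $H$ has density $\Pi$, and the phase on the orbit is uniform given $H$. It follows that $\Pi$ has a continuous positive density on $(4\pi,\infty)$, bounded by $C\Pi$.

Put $\eta=N^{-2A}$. Then $\Pr(H<\eta)=O(\eta\log N)$, and we now assume $H\ge\eta$.

*Approximating the flow.* We use a variant of the composition method of Yoshida [20]. Suppose $\Psi_h=\Upsilon_h+h^qE+O(h^{q+1})$ for small $h\ge0$, where $q\ge2$. Put $p_1=(2-2^{1/q})^{-1}$ and $p_2=2^{1/q}p_1$. Then $2p_1-p_2=1$ and $2p_1^q=p_2^q$, so

$$
\Psi_{p_1h}\circ\Psi_{p_2h}^{-1}\circ\Psi_{p_1h}=\Upsilon_h+O(h^{q+1}).
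$$

Starting from $\Gamma_h$, we obtain $\Psi=\Upsilon_{1/N}+O(N^{-q})$ for any fixed $q$.

Differentiate the identity $\Upsilon_t(z)=\Upsilon_{t-j\Pi(z)}(z)$, with $j$ the integer part of $t/\Pi$. Gronwall's inequality over one period gives

$$
\|D\Upsilon_t\|\le e^{C\Pi}+Ct/H\le N^{C}
$$

for $t\le N^2$ and $H\ge\eta/2$. The exponent does not depend on $q$.

For large $q$, the first $N^3$ iterates of $\Psi$ stay in $\{H\ge3\eta/4\}$, since each step changes $H$ by $O(N^{-q})$. Telescoping shows that they are within $N^{C+3-q}$ of the flow. Also $(\Phi^{-1})'(u)\le C/H$. Writing $x(t)=\Phi^{-1}(u(t))$, we can thus fix $q$ so that

$$
|(\Psi^iz)_1-x(i/N)|\le N^{-3A-2}\qquad\text{for } i/N\le N^2 .
$$

*Frequencies.* We have $x=\chi(\operatorname{logit}u)$, and $\operatorname{logit}u$ has time derivative $1-2v$. So all time derivatives of $x$ are bounded, uniformly over orbits. Since $x$ has mean zero over a period, putting $\Omega=2\pi/\Pi$ gives

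$$
x(t)=\sum_{\nu\ge1}x_\nu\cos(\nu\Omega t+t_\nu),\qquad\sum_\nu|x_\nu|\le C\Pi^2\le C\log^2N .
$$

The function $x$ has the sign of a sinusoid of frequency $\Omega$. Hence $|x_1|$ is a positive continuous function of $H$.

Put

$$
\delta=\frac1{N\log^2N},\qquad\Omega_j=\frac14+j\delta,\qquad\sigma=\frac{\log N}{\delta},\qquad t_0=\lceil\sigma\log N\rceil .
$$

Let $i_0=2Nt_0$, and define the $j$th entry of $\alpha_i$ by

$$
\alpha_{ij}=\frac2{N\sigma}\,\Phi'\Bigl(\frac{i/N-t_0}{\sigma}\Bigr)\cos\{\Omega_j(i/N-t_0)\}.
$$

In the sum defining $\psi_j$, replace $(\Psi^iz)_1$ by $x(i/N)$ and extend the sum to all integers. Then replace it by the corresponding integral. By Poisson summation, this last step costs less than any power of $1/N$, because each derivative of the integrand has $L^1$ norm $O(\log^2N)$. Integrating gives

$$
\psi_j(z)=\sum_{\nu\ge1}x_\nu\cos(\nu\Omega t_0+t_\nu)\,e^{-\sigma^2(\nu\Omega-\Omega_j)^2/2}+O(N^{-3A-2}).\tag{4}
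$$

Since $\Omega\ge c/\log N>N\delta$, at most one pair $(\nu,j)$ satisfies $|\nu\Omega-\Omega_j|<\delta/2$. Let $I$ be this $j$ if it exists. Otherwise, and also when $H<\eta$, draw $I$ uniformly. For every other pair, the exponential in (4) is at most $e^{-(\log N)^2/8}$. This proves (i).

For given $(\nu,j)$, the inequality confines $\Pi$ to an interval of length $O(\nu\delta)$ on which its density is $O(\nu)$. Only $\nu\le C\log N$ can occur. Summing gives $\Pr(I=j)\le C\log N/N$.

Finally, consider the event that $|\Omega-\Omega_j|\le1/\sigma$ for some $j$ and $|\cos(\Omega t_0+t_1)|\ge1/2$. It has probability at least $cN/\sigma=c/\log^3N$. On it, $\Pi$ is close to $8\pi$, and (4) gives (ii). ∎

### A.3. The hard vines

Put

$$
\varepsilon=2^{-N^4},\qquad\mu=\varepsilon^{2k+1}.
$$

Write the predicate as $P(y)=\sum_{S\subset\{1,\ldots,k\}}\hat P(S)\prod_{b\in S}y_b$, so that $\sum\hat P(S)^2=1$. Let $s^S\in\{-1,1\}^{kN}$ have $b$th part $s^S_b=s_b$ if $b\in S$, and $s_b^S=(1,\ldots,1)$ otherwise.

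**States.** A *state* is a vector of dimension $O(N)$ consisting of:

- pairs $z_1,\ldots,z_k\in\mathbb R^2$;
- a vector $U=(U_1,\ldots,U_k)\in\mathbb R^{kN}$;
- a vector $U'_S\in\mathbb R^{kN}$ for each $S$;
- two scalars $\zeta_0$ and $\zeta$.

Its covariance matrix $\Sigma$ is the identity, except that $\operatorname{Cov}(\zeta,U'_S)=\varepsilon s^S$.

**Blocks.** To form a *block*, start from the Gaussian D-vine of an $\mathcal N(0,\Sigma)$ state, listed in orthonormal coordinates of unit variance. Its correlations are $O(\varepsilon\sqrt N)$. Then change at most one edge from independence to $C_\beta$, as follows.

1. A *plain block* is left unchanged.
2. A *clock block* lists the two coordinates of some $z_b$ first, in either order. The edge between them is changed.
3. A *probe for $S$* lists $\zeta_0$, then $Y=(U+U'_S)/\sqrt2$, then $\zeta$, then $(U-U'_S)/\sqrt2$ and the remaining coordinates. The edge between $\zeta_0$ and $\zeta$ is changed, with $\beta=\mu^3$.

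In a probe, the changed edge joins $\zeta_0$ to the standardised residual of $\zeta$ given $Y$,

$$
\zeta^\perp=\frac{\zeta-\varepsilon\langle s^S,U+U'_S\rangle/2}{\sigma_0},\qquad\sigma_0^2=1-\varepsilon^2kN/2.\tag{5}
$$

The change multiplies the density by the density of $C_\beta$ at $(\Phi(\zeta_0),\Phi(\zeta^\perp))$. It replaces the forward residual $\zeta^\perp$ by $G_\beta(\zeta^\perp,\zeta_0)$ and the backward residual $\zeta_0$ by $G_\beta(\zeta_0,\zeta^\perp)$. No other residual is affected.

Before the change, the listed state is a linear function of the forward residuals, and also a linear function of the backward residuals. Evaluate these two functions at the residuals after the change, and call the results the *input* and the *output*. Both are $\mathcal N(0,\Sigma)$.

In a clock block, the output is the input with $\Gamma_\beta$ or $\Gamma_\beta^{-1}$ applied to $z_b$, according to the order chosen. In a probe, both differ from the listed state by $O(\mu^3)$.

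**Runs.** A *run* starts with a plain block, with state $\omega^0$, that is independent of all preceding variables. Each later block is preceded by a link of precision $\mu$ attached to the previous output. The block's input is

$$
Q(M+\mu W^+)=Q\{\text{previous output}+\mu(W^+-W^-)\}.\tag{6}
$$

Here $Q$ is an orthogonal map acting only on the $z_b$ and $U$, so it preserves $\Sigma$. Lemma 3 applies. Up to link noise, a run can therefore apply any sequence of such maps $Q$ and maps $\Gamma_\beta^{\pm1}$ to the state.

Let $Q_{bi}$ be the exponential of $\varepsilon$ times the skew-symmetric map

$$
(z_{b1},U_b)\longmapsto(-\langle\alpha_i,U_b\rangle,\ z_{b1}\alpha_i).
$$

Let $F_b$ be the map that, for $i=0,\ldots,i_0$ in turn, applies $Q_{bi}$ and then applies $\Psi$ to $z_b$. The maps $F_1,\ldots,F_k$ act on disjoint coordinates.

For each subset $J\subset\{1,\ldots,k\}$ in turn, the run does the following:

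1. It applies $F_b$ for all $b\in J$.
2. It passes through one probe for each $S$, with $Q$ the identity.
3. It applies $F_b^{-1}$ for all $b\in J$.

It ends with a plain block. A run has $O(N^3)$ blocks and $O(N^8)$ variables.

**The whole vine.** Let $\ell=\lceil A\log_2N\rceil$. For each integer $l\in[-\ell,\ell]$, take $\lceil\log^{3k+3}N\rceil$ runs and give them the weight $w_r=2^l$. This defines $R$. Let $X^\circ$ consist of an independent standard normal variable $X_1$, followed by these runs.

For the probe $(J,S)$ of run $r$, let $e_{rJS}$ be the $\zeta_0$-coordinate of $W^-$ in the link that follows it. In terms of the variables of that probe and link,

$$
e_{rJS}=\{G_{\mu^3}(\zeta_0,\zeta^\perp)-M_{\zeta_0}\}/\mu .\tag{7}
$$

Each $e_{rJS}$ is standard normal and independent of all variables of $X^\circ$ after its probe. The $e_{rJS}$ are therefore mutually independent. By Lemma 2, they are linear functions of the backward residuals of $X^\circ$ other than the first, which is $X_1$. Thus

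$$
\bar e=\frac1{\bar w}\Bigl\{X_1+\sum_rw_r\sum_{J,S}(-1)^{|J|}\hat P(S)\,e_{rJS}\Bigr\},\qquad\bar w^2=1+2^k\sum_rw_r^2,
$$

is standard normal. Define $\tau$ and $\tau'$ by

$$
\tau'=\frac{\tau}{\sqrt{1-\tau^2}}=\frac{\mu^2}{\bar w}\Bigl(\frac{\varepsilon^2}{2\sigma_0}\Bigr)^k .
$$

Append a scalar link of precision $\tau$ attached to $\bar e$. Its weighted sum $M$ satisfies

$$
M/(1-\tau^2)=\bar e+\tau'W,\tag{8}
$$

where $W$ is standard normal and independent of $X^\circ$. The component of this link orthogonal to its coefficient vector $a$ is independent Gaussian noise.

By Lemma 2, the backward residual of $X_1$ is now

$$
\tilde V_1=\frac{\bar w\tau'X_1-W}{\sqrt{1+\bar w^2\tau'^2}}.
$$

Finally, append

$$
X_d=\rho\tilde V_1+\sqrt{1-\rho^2}\,W',\tag{9}
$$

with $W'$ a fresh standard normal variable.

By Lemmas 2 and 3, the result is a simplified D-vine with top parameter $\rho$ and parameter vector $\theta(s,\rho)\in\Theta$. Its dimension lies in $[N,N^9]$ for large $N$. The set $\mathcal E$ of changed edges does not depend on $s$.

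### A.4. Proof of Proposition 1(a) and (c)

**Step 1: $X^\circ$ does not reveal the seed.** Let $\mathbb P_0$ be the law of $X^\circ$ when $\Sigma=I$ and the probes have $\beta=0$. This law does not involve $s$. We show that the true law of $X^\circ$ is within $O(N^{-A})$ of it.

First set $\beta=0$ in the probes. The density of $X^\circ$ is a product of conditional densities of the following two kinds, together with factors that do not change.

- Given the previous output, a link has the Gaussian density (3), whose covariance eigenvalues are at least $\mu^2/2$.
- Given the preceding link, a block has the $\mathcal N(QM,\mu^2\Sigma)$ density at its input, times a Jacobian. The Jacobian is the block's own density divided by the $\mathcal N(0,\Sigma)$ density at its input.

Removing a probe's edge changes its own density by a factor $1+O(\mu^3)$, and its input and output by $O(\mu^3)$. On the set where all variables are bounded by $N$, the log-density of $X^\circ$ therefore changes by at most $N^C\mu^3/\mu^2$. The complement has probability at most $2de^{-N^2/2}$ under either law.

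With $\beta=0$ in the probes, (3) and (6) express $X^\circ$ as a function of $X_1$ and at most $d$ independent $\mathcal N(0,\Sigma)$ vectors. This function does not involve $s$. Replacing $\Sigma$ by $I$ costs at most $N^C\varepsilon$ in total variation. This proves the claim.

**Step 2: the hidden signal.** Regard (7) as a function of $X^\circ$ and $s$, and let $X^\circ\sim\mathbb P_0$. Define $e^0_{rJS}$ and $\bar e^0$ by replacing $G_{\mu^3}(\zeta_0,\zeta^\perp)$ with $\zeta_0$. These do not involve $s$.

Let $z_{rb}$ be the pair $z_b$ in the initial state of run $r$, and let $I_{rb}$ be its index from Lemma 4. Except with probability $O(N^{-A})$, Lemma 4(i) holds for all these pairs, and all coordinates of $X^\circ$ and of the link noises are bounded by $N$. We work on this event, fix a run, and drop $r$ from the notation.

Write $\Lambda$ for bounds of the form $2^{CN^3}$, and note that $\varepsilon\Lambda$ is smaller than any power of $1/N$. A run composes $O(N^3)$ uniformly Lipschitz maps. By (6), the state listed in probe $(J,S)$ is therefore within $\mu\Lambda$ of $(\prod_{b\in J}F_b)\omega^0$.

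The rotations in $F_b$ perturb the iterates $\Psi^iz_b$ by $O(\varepsilon\Lambda)$. So $F_b$ adds to $U_b$ the vector $\varepsilon\psi(z_b)+O(\varepsilon^2\Lambda)$, which does not depend on $J$. By (5), the value of $\zeta^\perp$ in probe $(J,S)$ is

$$
\zeta_S-\sum_{b\in J}\delta_{Sb}+O(\mu\Lambda),\qquad\delta_{Sb}=\frac{\varepsilon^2}{2\sigma_0}\bigl\{\langle s^S_b,\psi(z_b)\rangle+O(\varepsilon\Lambda)\bigr\}.
$$

Here $\zeta_S=\zeta+O(\varepsilon\Lambda)$, and neither $\zeta_S$ nor $\delta_{Sb}$ depends on $J$. From now on, $\zeta_0$ and $\zeta$ denote coordinates of $\omega^0$. By (1),

$$
e_{JS}-e^0_{JS}=\mu^2\Bigl\{\lambda(\zeta_0)\,g\Bigl(\zeta_S-\sum_{b\in J}\delta_{Sb}\Bigr)+O(\mu\Lambda)\Bigr\}.
$$

We cancel the lower-order terms by an alternating sum, a device also used for neural networks by Diakonikolas *et al.* [8]. The identity is

$$
\sum_J(-1)^{|J|}g\Bigl(x-\sum_{b\in J}\delta_b\Bigr)=\prod_b\delta_b\int_{[0,1]^k}g^{(k)}\Bigl(x-\sum_bt_b\delta_b\Bigr)\,dt .
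$$

Since $\mu=\varepsilon^{2k+1}$, it gives

$$
\sum_J(-1)^{|J|}(e_{JS}-e^0_{JS})=\bar w\tau'\Bigl\{\lambda(\zeta_0)g^{(k)}(\zeta)\prod_b\langle s_b^S,\psi(z_b)\rangle+O(\varepsilon\Lambda)\Bigr\}.
$$

By Lemma 4(i), the product equals $\prod_b\psi_{I_b}(z_b)\prod_{b\in S}s_{b,I_b}$, up to $O(N^{-3A}\log^{2k}N)$. Define

$$
m_r=\lambda(\zeta_0)\,g^{(k)}(\zeta)\prod_b\psi_{I_{rb}}(z_{rb}),
$$

using the initial state of run $r$. This does not involve $s$. Multiply by $\hat P(S)$ and sum over $S$, and then sum over the runs. Since $w_r\le2N^A$, we obtain

$$
\frac{\bar e-\bar e^0}{\tau'}=\sum_rw_r\,m_r\,P(s_{1,I_{r1}},\ldots,s_{k,I_{rk}})+O(N^{-A}).\tag{10}
$$

**Step 3: the simulator.** Given $X^\circ$, the last link is determined by its independent orthogonal component and by

$$
y=\{M/(1-\tau^2)-\bar e^0\}/\tau' .
$$

This relation does not involve $s$.

Let $\xi$ consist of the pairs $(z_{rb},I_{rb})$, the other normal variables that generate $X^\circ\sim\mathbb P_0$, the orthogonal component, $W$ and $W'$. Define $\mathcal S_\rho(\xi,B)$ by setting

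$$
y=W+\sum_rw_rm_rB_r,\qquad X_d=-\rho W+\sqrt{1-\rho^2}\,W',\tag{11}
$$

and rebuilding the last link from $y$.

Given $X^\circ$ and the indices, $(y,X_d)$ is bivariate normal, both in the true vine and in (11). Take $B$ as in (a), and work on the event of Step 2. By (8)–(10), the means and covariances agree up to $O(N^{-A})$, and the covariances are uniformly nonsingular. Together with Step 1, this proves (a).

For (c), the simulator composes polynomially many operations, each computable in time polynomial in the precision. On the event that the normal inputs are bounded by $N$, each has a Lipschitz constant at most $2^{N^C}$. The index requires one complete elliptic integral, and the bound on the density of $\Pi$ makes rounding errors in it negligible.

The coordinates of $X^\circ$ and $X_d$ are standard normal. Each coordinate of the last link contains an independent normal term whose variance is bounded below. This gives the bound on the densities. ∎

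### A.5. Proof of Proposition 1(b)

The $m_r$ are i.i.d., and $g^{(k)}$ has only finitely many zeros. By Lemma 4(ii), there are constants $c_1>0$ and $C_1\ge1$ such that

$$
\Pr(c_1\le|m_r|\le C_1)\ge c/\log^{3k}N .
$$

Except with probability $O(N^{-A})$, each weight $2^l$ is then carried by at least $\log^2N$ such runs, and all $|m_r|\le C\log^{2k}N$. Condition on $X^\circ$ and the indices, within this event.

The sum $Z=\sum_rw_rm_rB_r$ satisfies $|Z|\le N2^\ell$, and its characteristic function is $\prod_r\cos(w_rm_rt)$. If $2^{-\ell}\le|t|\le N$, some $l\in[-\ell,\ell]$ has $2^l|t|C_1\in(\frac12,1]$. The runs with this weight give

$$
|\mathrm Ee^{itZ}|\le e^{-c\log^2N}.\tag{12}
$$

For both values of $\rho$, the variable $X_d$ in (11) is standard normal and independent of $Z$. Given $X_d=x$, the law of $y$ is that of $Z$ convolved with $\mathcal N(-\rho x,1-\rho^2)$.

Let $|x|\le N$. The characteristic functions of the two normal laws, for $\rho=0$ and $\rho=\rho_0$, differ by at most $\min(CN|t|,\,2e^{-ct^2})$. By (12) and Plancherel's theorem, the two conditional densities of $y$ are at squared $L^2$ distance at most $CN^22^{-3\ell}$.

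Both densities have exponentially small mass outside $[-2N2^\ell,\,2N2^\ell]$. By the Cauchy–Schwarz inequality, their $L^1$ distance is at most

$$
C\bigl(N2^\ell\cdot N^22^{-3\ell}\bigr)^{1/2}\le CN^{2-A}.
$$

Integrating over the conditioning variables proves (b). ∎
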